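\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Hypothesis}[Definition]{Hypothesis}
\theoremstyle{plain}
\newtheorem{TheoremIntro}{Theorem}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand\FF{\mathbb{F}}
\newcommand\EE{\mathbb{E}}
\newcommand\KK{\mathbb{K}}
\newcommand\LL{\mathbb{L}}
\newcommand\DD{\mathbb{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\ev{\bar\varepsilon}
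\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title{List decoding beyond half the distance\\ in the rank and sum-rank metrics,\\ for every non-square shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every ratio $b=n/m<1$ and every $\rho<1/(1+b)$, we construct explicit linear codes of $m\times n$ matrices, of positive rate, that are list decodable from errors of rank $\rho n$ in deterministic polynomial time with constant list size. This radius exceeds $1/2$, the limit of unique decoding. Xing and Yuan asked for codes that are efficiently list decodable beyond half the distance at any given ratio; such codes were known only for $b<2/3$. Our codewords are matrices over the division algebras that underlie linearized Algebraic Geometry codes. The result extends to the sum-rank metric, with an unbounded number of blocks over a fixed field.
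\end{abstract}

\tableofcontents

\section*{Introduction}

Codes in the rank and sum-rank metrics are used in network coding, distributed storage and cryptography. A codeword is a tuple of $s$ matrices of size $m\times n$ over $\FF_q$, with $n\le m$, and its weight is the sum of their ranks. The rank metric is the case $s=1$. At rate $R$, unique decoding is limited to a relative radius $(1-R)/2$, where the radius is measured against $ns$. This limit is reached by Gabidulin codes \cite{Gab85} and linearized Reed--Solomon codes \cite{Mar18}. For many blocks, it is approached by the linearized Algebraic Geometry (LAG) codes of Berardini and Caruso \cite{BC24}, with the decoder of Berardini, Caruso and Drain \cite{BCD26}.

List decoding should go further. Write $b=n/m$. Random rank-metric codes of rate close to $(1-\rho)(1-b\rho)$ have short lists at radius $\rho$ \cite{Din15}, but no efficient decoder is known for them, and some Gabidulin codes have exponential lists just beyond half their distance \cite{RW16}. Efficient algorithms have so far required elongated matrices. Guruswami, Wang and Xing \cite{GX13,GWX16} reached the radius $1-R-\eta$ for $b=O(\eta^2)$, and Shang, Yuan and Zhu \cite{SYZ26} carried their approach over to subcodes of linearized Reed--Solomon codes. Xing and Yuan \cite{XY18} passed $(1-R)/2$ for $b<1/2$ and posed the problem of doing so for any given $b\in(0,1)$. Liu, Xing and Yuan \cite{LXY23} extended the range to $b<2/3$. To our knowledge, nothing was known for larger $b$.

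The main contribution of this paper is to pass half the distance for every $b<1$. Throughout, $q$ is fixed, and \emph{explicit} means constructible in deterministic polynomial time.

\begin{TheoremIntro}[Corollary \ref{FAMILIES}]\label{INTRO1}
Let $q$ be a prime power, $0<b<1$, $0<\rho<1/(1+b)$ and $\eta>0$. For all large $n$ and $m=\lceil n/b\rceil$, there is an explicit $\FF_q$-linear code in $\FF_q^{m\times n}$ of rate at least
$$(1-b)\Big(1-\sqrt{(1+b)\rho}\Big)^2-\eta$$
that is list decodable from errors of rank at most $\rho n$ in deterministic polynomial time. The list size is bounded independently of $n$.
\end{TheoremIntro}

In particular, every rate $R\le(1-b)^3/16$ is achieved with a radius larger than $1/2$. A randomized construction removes the factor $1-b$ from the rate (Proposition \ref{RANDOM}). Working over curves of large genus, we obtain long codes in the sum-rank metric.

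\begin{TheoremIntro}[Corollary \ref{FAMILIES}]\label{INTRO2}
Let $q$ be a square, $0<b<1$, $\rho>0$ and $\eta>0$, and assume that $\omega:=(1+b)\rho+10/\sqrt q<1$. There is a constant $c_0$ with the following property. For $s=(\sqrt q-1)q^{e/2}$ with $e\ge1$, $n\ge c_0\log s$ and $m=\lceil n/b\rceil$, there is an explicit $\FF_q$-linear code in $(\FF_q^{m\times n})^s$ of rate at least $(1-b)(1-\sqrt\omega)^2-\eta$ that is list decodable from errors of sum-rank weight at most $\rho ns$. The decoder is deterministic, its running time is polynomial in both $n$ and $s$, and the list size is bounded independently of $n$ and $s$.
\end{TheoremIntro}

Two limitations should be noted. For $b$ close to $1$, we improve on $(1-R)/2$ only at small rates. For square matrices we obtain no improvement, and that case remains open.

We now outline the construction. A LAG code evaluates one element of a division algebra $\DD$ at $s$ places, and each value is an $r\times r$ matrix over $\FF_q$. We evaluate instead an $h\times l$ matrix $C$ with entries in $\DD$, where $h>l$ are constants. Thus $m=hr$, $n=lr$ and $b=l/h$. Let $\Gamma_C=\{(v,Cv)\}\subset\DD^l\oplus\DD^h$ be the graph of $C$.

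The decoder of \cite{BCD26} looks for one function that localizes the error. We consider all localizing vectors of all degrees together. Comparing two dimension counts, as in Minkowski's theory of successive minima, gives the statement on which our algorithm rests.

\begin{TheoremIntro}[Theorem \ref{INTERP}]\label{INTRO3}
Let $k<rs$ and $t\ge0$, and let $g$ be the genus of $\DD$ (see Subsection \ref{DEGREE}). A received word determines a chain of right $\DD$-subspaces of $\DD^l\oplus\DD^h$ with the following property. If the entries of $C$ have degree at most $k$ and the evaluation of $C$ is within distance $t$ of the received word, then some member $\cN$ of the chain satisfies
$$\frac{\dim(\cN\cap\Gamma_C)}{l}-\frac{\dim\cN-\dim(\cN\cap\Gamma_C)}{h}\ \ge\ 1-(1+b)\,\frac{t/l+2g}{rs-k}.$$
\end{TheoremIntro}

For $l=1$, a positive right-hand side forces $\Gamma_C\subset\cN$. This is a linear condition on $C$, of the kind used in \cite{GX13,GWX16}. For $l>1$, we only learn that $\Gamma_C$ meets $\cN$ in a large subspace, which is a nonlinear condition over a noncommutative ring. We solve it one coefficient at a time, in the manner of Roth and Ruckenstein \cite{RR00}. Each coefficient lies on a determinantal variety in a constant number of variables over $\FF_{q^r}$. We make these varieties finite with an additive version of the evasive sets of Dvir, Koll\'ar and Lovett \cite{DL12,DKL14}; additive evasive sets for subspaces appear in \cite{GWX16}. The remaining difficulty is that the search could branch at every coefficient. We show that it branches only a bounded number of times, and this is where the inequality $h>l$ is used.

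\paragraph{Organisation of the paper.}
Section \ref{ALGEBRA} treats subspaces over division algebras and proves Theorem \ref{INTRO3}. Section \ref{CODES} defines the codes, gives the decoding algorithm, and deduces Theorems \ref{INTRO1} and \ref{INTRO2}.

\section{Interpolation on division algebras}\label{ALGEBRA}

Let $\FF=\FF_q$ and $\EE=\FF_{q^r}$, and let $\theta$ be the Frobenius automorphism of $\EE/\FF$. Let $\KK$ be a function field of genus $g_\KK$ with constant field $\FF$, and let $P_\infty,P_1,\ldots,P_s$ be distinct rational places of $\KK$. We fix $x\in\KK$ whose only pole is $P_\infty$, of order $\delta$ prime to $r$, and which does not vanish at any $P_i$. We put $\LL=\EE\otimes_\FF\KK$, let $\theta$ act on the first factor, and set
$$\DD:=\LL[T;\theta]/(T^r-x),\qquad Tf=\theta(f)T\quad(f\in\LL).$$
This is a special case of the setting of \cite{BC24,BCD26}. The few facts that we need are proved below. The rank metric corresponds to $\KK=\FF(x)$ and $s=1$.

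\subsection{Degree and evaluation}\label{DEGREE}

A rational place of $\KK$ has a unique place of $\LL$ above it, with residue field $\EE$; we give both the same name. Let $\mathcal O\subset\LL$ be the ring of functions regular outside $P_\infty$. For $f=\sum_{i<r}f_iT^i\in\DD$, we define
$$\deg f:=\max_i\big(i\delta-r\ord_{P_\infty}f_i\big),\qquad \deg0:=-\infty.$$
We consider the ring $\Lambda:=\bigoplus_{i<r}\mathcal O\,T^i$ and its subspaces $\Lambda_a:=\{f\in\Lambda\mid\deg f\le a\}$. We call
$$g:=rg_\KK+\tfrac12(r-1)(\delta-1)$$
the \emph{genus} of $\DD$. An element of degree at most $0$ is called \emph{integral}.

Choose $u_i\in\EE$ of norm $x(P_i)$ over $\FF$. Since $(u_i\theta)^r=x(P_i)$, we have ring morphisms
$$\ev_i:\Lambda\to\End_\FF(\EE),\qquad \sum_jf_jT^j\mapsto\sum_jf_j(P_i)\,(u_i\theta)^j.$$
We write $\ev=(\ev_1,\ldots,\ev_s)$ and apply these maps entrywise to vectors and matrices.

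\begin{Lemma}\label{BASIC}
\begin{enumerate}[(i)]
\item We have $\deg(ff')=\deg f+\deg f'$ and $\deg(f+f')\le\max(\deg f,\deg f')$. The algebra $\DD$ is a division algebra.
\item For each integral $f$, there is a unique $\overline f\in\EE$ with $\deg(f-\overline f)<0$. The map $f\mapsto\overline f$ is a ring morphism.
\item Let $S$ be the set of degrees of the nonzero elements of $\Lambda$. Then $\dim_\EE\Lambda_a=|S\cap[0,a]|$, and $a+1-g\le\dim_\EE\Lambda_a\le a+1$ for $a\ge0$.
\item The map $\ev$ is injective on $\Lambda_{rs-1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The second formula of (i) is clear, and the degree is additive on monomials $f_iT^i$. The monomials of $f$ have pairwise distinct degrees modulo $r$, so exactly one of them has the largest degree. The first formula follows. Thus $\DD$ is a domain of finite dimension over $\KK$, hence a division algebra. If $f$ is integral, its monomials with $i\ne0$ have negative degree. This gives (ii), with $\overline f=f_0(P_\infty)$.

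By (ii), each quotient $\Lambda_a/\Lambda_{a-1}$ has dimension at most $1$ over $\EE$. Moreover $S=\bigcup_{i<r}(i\delta+rS_\infty)$, where the Weierstrass semigroup $S_\infty$ has $g_\KK$ gaps. So $S$ omits exactly $\sum_{i<r}(\lfloor i\delta/r\rfloor+g_\KK)=g$ nonnegative integers, which proves (iii).

If $\ev(f)=0$, the independence of the powers of $\theta$ shows that every $f_j$ vanishes at $P_1,\ldots,P_s$. A nonzero $f_j$ then has a pole of order at least $s$, so that $\deg f\ge rs$. This proves (iv).
\end{proof}

For complexity statements, we make the following assumption.

\begin{Hypothesis}\label{COMPUTE}
We have $g\le rs$. The functions of $\KK$ with a single pole at $P_\infty$, of order $O(s)$, have a basis that can be computed in time polynomial in $s$, together with the products of its elements and their values at the $P_i$.
\end{Hypothesis}

As $q$ is fixed, the field $\EE$ can be built in deterministic polynomial time \cite{Sho90}. So can the $u_i$: one can list a set of polynomial size containing a primitive element of $\EE$ \cite{Sho92}, and hence find an element whose norm generates $\FF^\times$. Computations in $\Lambda_a$ with $a=O(rs)$ are therefore linear algebra of polynomial size.

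\subsection{Reduction of subspaces}

Vectors of $\DD^d$ are columns, and subspaces are right $\DD$-subspaces. Matrices act on the left.

\begin{Definition}
The \emph{reduction} of a subspace $\cN\subset\DD^d$ is the $\EE$-subspace $\overline\cN\subset\EE^d$ formed by the $\overline z$, for $z\in\cN$ with integral coordinates.
\end{Definition}

\begin{Lemma}\label{REDUCTION}
We have $\dim_\EE\overline\cN=\dim_\DD\cN$. Suppose that $d$ is fixed and that $\cN$ is given by generators in $\Lambda_a^d$ with $a=O(rs)$. Then $\overline\cN$, and a basis of $\cN$ with entries of degree $O(rs)$ in $\Lambda$, can be computed in polynomial time.
\end{Lemma}
\begin{proof}
Take a nontrivial relation $\sum z^{(i)}p_i=0$ between integral vectors. Multiplying it on the right by the inverse of a $p_i$ of largest degree and reducing, we get a nontrivial relation between the $\overline{z^{(i)}}$. Hence $\dim\overline\cN\le\dim\cN$.

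For the converse, we may clear denominators and assume that $\cN$ is generated by vectors of $\Lambda_a^d$. Given $f,f'\in\Lambda_a$ with $f\ne0$, Lemma \ref{BASIC}(iii) shows that the map $(p,p')\mapsto fp-f'p'$ from $\Lambda_{a+2g}^2$ to $\Lambda_{2a+2g}$ is not injective. So $fp=f'p'$ for some $p,p'\in\Lambda_{a+2g}$ with $p'\ne0$.

Pick a nonzero generator $z$ and a coordinate $z_i$ of largest degree. Replace every other generator $z'$ by $z'p'-zp$, where $z_ip=z'_ip'$ and $p'\neq0$. Then set $z$ aside and repeat with the others. After at most $d$ rounds, the vectors set aside generate $\cN$, and their degrees are at most $2^d(a+2g)$. The corresponding vectors $zz_i^{-1}$ are integral, and their reductions form a triangular system. This gives the reverse inequality. The coordinate $\overline{z_jz_i^{-1}}$ is the unique $\alpha\in\EE$ with $\deg(z_j-\alpha z_i)<\deg z_i$, so all steps are effective.
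\end{proof}

\subsection{The interpolation theorem}

We fix positive integers $h,l$ and set $b=l/h$. A matrix $C\in\Lambda^{h\times l}$ gives a word $\ev(C)$ of the space $\Hom_\FF(\EE^l,\EE^h)^s\simeq(\FF^{hr\times lr})^s$. We fix $0\le k<rs$ and put $y:=rs-k$.

Let $Y=(Y_1,\ldots,Y_s)$ be a received word. For $0\le a<y$, we define
$$\cM_a:=\big\{(v,w)\in\Lambda_a^l\oplus\Lambda_{a+k}^h\ \big|\ \ev_i(w)=Y_i\circ\ev_i(v)\text{ for all }i\big\},$$
and we let $\cN_a\subset\DD^l\oplus\DD^h$ be the subspace generated by $\cM_a$. The $\cN_a$ increase with $a$, so there are at most $h+l+1$ distinct ones. Since the $\ev_i$ are ring morphisms, $\cM_a\Lambda_{a'}\subset\cM_{a+a'}$ whenever $a+a'<y$.

\begin{Theorem}\label{INTERP}
Let $C\in\Lambda_k^{h\times l}$ be such that $W:=Y-\ev(C)$ has weight at most $t$. Put $\iota_a=\dim(\cN_a\cap\Gamma_C)$ and $\kappa_a=\dim\cN_a-\iota_a$. Then there is $a<y$ with
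$$\frac{\iota_a}l-\frac{\kappa_a}h\ \ge\ 1-(1+b)\,\frac{t/l+2g}{y}.$$
\end{Theorem}
\begin{proof}
We first bound the $\iota_a$ from below. Consider the spaces of localizing vectors
$$\cL_a:=\{v\in\Lambda_a^l\mid W_i\circ\ev_i(v)=0\text{ for all }i\}.$$
The map $W_i\circ\ev_i(v)$ lies in $\Hom_\FF(\EE,\operatorname{im}W_i)$, which has dimension $r\rank W_i$ over $\FF$. Hence $\dim_\FF\cL_{y-1}\ge r\big(l(y-g)-t\big)$.

If $v\in\cL_a$, then $(v,Cv)\in\cM_a$. So the subspace $\cL_a\DD$ generated by $\cL_a$ has dimension at most $\iota_a$. If $\cL_a\neq\cL_{a-1}$, choose $f\in\Lambda$ of degree $a$. The $\FF$-linear map $v\mapsto\overline{vf^{-1}}$ embeds $\cL_a/\cL_{a-1}$ in the reduction of $\cL_a\DD$. By Lemma \ref{REDUCTION}, we get $\dim_\FF\cL_a/\cL_{a-1}\le r\iota_a$. Summing over $a$ gives
\begin{equation}\label{LOWER}
\sum_{a<y}\iota_a\ge l(y-g)-t.
\end{equation}

We now bound the dimensions of the $\cN_a$ from above. Choose a basis $z^{(1)},z^{(2)},\ldots$ of $\cN_{y-1}$ and integers $0\le a_j<y$ such that $z^{(j)}\in\cM_{a_j}$, and such that the $z^{(j)}$ with $a_j\le a$ form a basis of $\cN_a$ for every $a$. Then $\sum_{a<y}\dim\cN_a=\sum_j(y-a_j)$. The space $\cM_{y-1}$ contains the direct sum of the $z^{(j)}\Lambda_{y-1-a_j}$, so its dimension over $\EE$ is at least $\sum_j(y-a_j-g)$. On the other hand $y-1+k=rs-1$, so by Lemma \ref{BASIC}(iv) an element $(v,w)$ of $\cM_{y-1}$ is determined by $v$. Thus $\dim_\EE\cM_{y-1}\le ly$, and
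\begin{equation}\label{UPPER}
\sum_{a<y}\dim\cN_a\le ly+(h+l)g.
\end{equation}

Finally, $\iota_a/l-\kappa_a/h=(1+b)\iota_a/l-(\dim\cN_a)/h$. By \eqref{LOWER} and \eqref{UPPER}, the sum of these $y$ numbers is at least
$$(1+b)(y-g-t/l)-by-(1+b)g=y-(1+b)(t/l+2g).\qedhere$$
\end{proof}

\section{Application to list decoding}\label{CODES}

We keep the notation of Section \ref{ALGEBRA} and assume from now on that $h>l$. We write $M=hl$. Let $t\ge1$ be the number of errors to be corrected.

\begin{Hypothesis}\label{HYP}
We have $q^r\ge\max(rs,M)$ and
$$\omega:=(1+b)\frac{t}{lrs}+\frac{5g}{rs}<1.$$
\end{Hypothesis}

We choose
$$\sigma:=1-\sqrt\omega,\qquad y:=\big\lceil rs\sqrt\omega-g\big\rceil,\qquad k:=rs-y.$$
Since $rs\sqrt\omega>rs\,\omega>g$, we have $1\le y\le rs$. Moreover
$$(1+b)\frac{t/l+2g}y\le\frac{rs\,\omega-g}{rs\sqrt\omega-g}\le\sqrt\omega,$$
so the right-hand side in Theorem \ref{INTERP} is at least $\sigma$. We also have
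\begin{equation}\label{LEVELS}
|S\cap[0,k]|\ge k+1-g\ge rs\,\sigma.
\end{equation}

\subsection{The codes}

A pair of integers $(\iota,\kappa)$ is called \emph{admissible} if $0\le\iota\le l$, $\kappa\ge0$ and $\iota/l-\kappa/h\ge\sigma$. For a subspace $N\subset\EE^l\oplus\EE^h$, we let $Z_\iota(N)$ be the affine variety of $h\times l$ matrices $X$, over an algebraic closure of $\EE$, whose graph satisfies $\dim(\Gamma_X\cap N)\ge\iota$. If $N$ is the kernel of the block matrix $(A\ A')$, the condition reads $\rank(A+A'X)\le l-\iota$. So $Z_\iota(N)$ is defined by equations of degree at most $l$.

\begin{Lemma}\label{CODIM}
Let $(\iota,\kappa)$ be admissible. The codimension of $Z_\iota(N)$ is at least $M(1-b)\sigma$ if $\dim N\le l+\kappa$, and at least $M\sigma$ if $\dim N\le\iota+\kappa$.
\end{Lemma}
\begin{proof}
The subspaces of $N$ of dimension $\iota$ form a variety of dimension $\iota(\dim N-\iota)$. For each of them, the matrices whose graph contains it form an affine space of codimension $h\iota$, or the empty set. So the codimension of $Z_\iota(N)$ is at least $\iota(h+\iota-\dim N)$.

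Put $z=\iota/l$. Admissibility gives $\sigma\le z\le1$ and $\kappa\le h(z-\sigma)$. Therefore
$$h+\iota-l-\kappa\ge(h-l)(1-z+\sigma)\qquad\text{and}\qquad h-\kappa\ge h(1-z+\sigma).$$
We conclude by noting that $z(1-z+\sigma)-\sigma=(z-\sigma)(1-z)\ge0$.
\end{proof}

We number the entries of an $h\times l$ matrix as $X_1,\ldots,X_M$. Let $Q$ be the least power of $q$ larger than $l^M$, and put $B:=Q^{M^2}$. These numbers depend only on $q,h,l$. Fix distinct $\beta_1,\ldots,\beta_M\in\EE$. For $1\le c\le M$, we define
$$\cH(c):=\Big\{X\in\EE^{h\times l}\ \Big|\ \sum_{i=1}^M\beta_i^{\,j}X_i^{Q^i}=0\text{ for }0\le j<M-c\Big\}.$$
This is an $\FF$-vector space of dimension at least $rc$. The proof of the next lemma adapts the argument of \cite{DKL14}.

\begin{Lemma}\label{EVASIVE}
Let $Z$ be a variety of codimension at least $c$, defined over $\EE$ by equations of degree at most $l$. Then $|Z\cap\cH(c)|\le B$. For fixed $q,h,l$, this set can be computed in deterministic time polynomial in $r$.
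\end{Lemma}
\begin{proof}
Put $e=M-c$. By B\'ezout's inequality \cite{Hei83}, the degrees of the components of $Z$ add up to at most $l^M$, and linear projections do not increase degrees. Since $\dim Z\le e$, any $e+1$ of the coordinates satisfy on $Z$ a nonzero polynomial relation of degree at most $l^M<Q$.

Suppose that the equations of $Z$ and of $\cH(c)$ vanish on an irreducible curve. Choose a valuation $\ord$ of its function field at which some coordinate has a pole, and let $\mu=\min_i\ord(X_i^{Q^i})<0$. Divide the equations of $\cH(c)$ by a function of valuation $\mu$ and pass to the residue field. We obtain a nonzero vector in the kernel of the matrix $(\beta_i^{\,j})$. Any $e$ columns of this matrix are independent, so $\ord X_i=\mu Q^{-i}$ for at least $e+1$ indices $i$. By uniqueness of expansions in base $Q$, the monomials of degree less than $Q$ in these coordinates have pairwise distinct valuations. They are therefore linearly independent, which is a contradiction.

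The system is thus zero-dimensional. Its equations have degree at most $Q^M$, so B\'ezout's inequality bounds the number of solutions by $B$. As the number of variables and the degrees are bounded, elimination produces for each coordinate a nonzero univariate equation of bounded degree, in a bounded number of field operations. Its roots in $\EE$ are found by Berlekamp's algorithm \cite{Ber70}, which is deterministic and polynomial for fixed $q$.
\end{proof}

We take $c:=\lceil M(1-b)\sigma\rceil$. We fix distinct $\xi_0,\ldots,\xi_k\in\EE$ and set
$$\cH_j:=\Big\{X\in\cH(c)\ \Big|\ \sum_{i=1}^MX_i\,\xi_j^{\,i-1}=0\Big\}.$$
Then $\dim_\FF\cH_j\ge r(c-1)$, and a nonzero matrix lies in fewer than $M$ of the $\cH_j$. The elements of $S\cap[0,k]$ are called \emph{levels}. For each level $j$, we fix $\phi_j\in\Lambda$ of degree $j$.

\begin{Definition}\label{CODE}
The code $\mathcal C\subset(\FF^{hr\times lr})^s$ consists of the words $\ev(C)$, where
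$$C=\sum_{j\in S\cap[0,k]}X^{(j)}\phi_j\qquad\text{with }X^{(j)}\in\cH_j.$$
\end{Definition}

The code $\mathcal C$ is $\FF$-linear, and the map from $(X^{(j)})_j$ to $\ev(C)$ is injective by Lemma \ref{BASIC}. By \eqref{LEVELS}, its rate is at least
\begin{equation}\label{RATE}
\frac{rs\,\sigma\cdot r(c-1)}{Mr^2s}\ge(1-b)\sigma^2-\frac1M.
\end{equation}

\subsection{Root finding}\label{ROOTS}

In this subsection, we fix an admissible pair $(\iota,\kappa)$ and a subspace $\cN\subset\DD^l\oplus\DD^h$ of dimension $\iota+\kappa$. We look for the matrices $C$ of Definition \ref{CODE} such that $\dim(\cN\cap\Gamma_C)\ge\iota$.

We build a tree, going through the levels in decreasing order. A node $u$ at level $j$ is a choice of the coefficients $X^{(j')}$ for all levels $j'>j$, and the root is the empty choice. We write $C_u=\sum_{j'>j}X^{(j')}\phi_{j'}$ and define
$$\cN(u):=\big\{(\phi_jv,\ w-C_uv)\ \big|\ (v,w)\in\cN\big\},\qquad N(u):=\overline{\cN(u)}.$$
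By Lemma \ref{REDUCTION}, $N(u)$ has dimension $\iota+\kappa$. The \emph{children} of $u$ are obtained by choosing
$$X^{(j)}\in\cH_j\cap Z_\iota(N(u)).$$
By Lemmas \ref{CODIM} and \ref{EVASIVE}, there are at most $B$ of them. The children of the nodes at level $0$ specify a whole matrix $C$; we call these matrices the \emph{outputs} of the tree.

\begin{Proposition}\label{COMPLETE}
Every matrix $C$ of Definition \ref{CODE} with $\dim(\cN\cap\Gamma_C)\ge\iota$ is an output.
\end{Proposition}
\begin{proof}
Suppose that the coefficients of $C$ above level $j$ form a node $u$. The automorphism $(v,w)\mapsto(\phi_jv,w-C_uv)$ sends $\cN$ to $\cN(u)$, and it sends $\Gamma_C$ to the graph of $(C-C_u)\phi_j^{-1}$. This matrix is integral, with reduction $X^{(j)}$. The reduction of the image of $\cN\cap\Gamma_C$ is therefore contained in $N(u)\cap\Gamma_{X^{(j)}}$. It has dimension at least $\iota$ by Lemma \ref{REDUCTION}. So $X^{(j)}$ gives a child of $u$, and we conclude by induction.
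\end{proof}

To bound the size of the tree, we attach two spaces to each node:
$$I(u):=\{w\in\EE^h\mid(0,w)\in N(u)\},\qquad K(u):=\{v\in\EE^l\mid(v,w)\in N(u)\text{ for some }w\}.$$
Their dimensions add up to $\iota+\kappa$. If $u$ has a child, then $\dim I(u)\le\kappa$, because a graph meets $0\oplus I(u)$ trivially.

\begin{Lemma}\label{STEP}
Let $u$ be a node at level $j>0$, and let $u'$ be its child given by a matrix $X$.
\begin{enumerate}[(i)]
\item We have $I(u)\subset I(u')$.
\item If $I(u')=I(u)$ and $X'$ gives another child of $u$, then $X'-X$ is a nonzero element of $\cH_j\cap Z_\iota\big(K(u)\oplus I(u)\big)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $j'<j$ be the level of $u'$, and put $\lambda=\phi_{j'}\phi_j^{-1}$. Then $\deg\lambda<0$, and
\begin{equation}\label{TRANSITION}
\cN(u')=\big\{(\lambda v,\ w-Xv)\ \big|\ (v,w)\in\cN(u)\big\}.
\end{equation}
If $(v,w)$ is integral, so is $(\lambda v,w-Xv)$, and its reduction is $(0,\overline w-X\overline v)$. Hence
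\begin{equation}\label{GROWTH}
w-Xv\in I(u')\qquad\text{for all }(v,w)\in N(u).
\end{equation}
Taking $v=0$ proves (i).

For (ii), the vectors $v$ with $(v,X'v)\in N(u)$ form a subspace of $K(u)$ of dimension at least $\iota$. By \eqref{GROWTH}, the matrix $X'-X$ maps this subspace into $I(u')=I(u)$. So $X'-X\in Z_\iota(K(u)\oplus I(u))$. It lies in $\cH_j$ because $\cH_j$ is additive.
\end{proof}

\begin{Proposition}\label{SIZE}
Put $\Theta=(h+1)(BM+1)$. The tree has at most $B^\Theta$ nodes at each level and at most $B^\Theta$ outputs.
\end{Proposition}
\begin{proof}
Let $I\subset\EE^h$ be a subspace of dimension at most $\kappa$. Call a level $j$ \emph{bad for $I$} if $\cH_j\cap Z_\iota(\EE^l\oplus I)$ contains a nonzero matrix. The variety $Z_\iota(\EE^l\oplus I)$ does not depend on $j$, and it has codimension at least $c$ by the first part of Lemma \ref{CODIM}. So it contains at most $B$ elements of $\cH(c)$. Each nonzero one lies in fewer than $M$ of the $\cH_j$. Hence at most $BM$ levels are bad for $I$.

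Follow a path from the root. By Lemma \ref{STEP}(i), the space $I(u)$ increases strictly at most $h$ times and takes at most $h+1$ values. Let $u$ be a node of the path, other than the last, that has at least two children and has positive level. By Lemma \ref{STEP}(ii), either $I$ increases strictly at the next step, or the level of $u$ is bad for $I(u)$. So a maximal path contains at most $h+(h+1)BM+1=\Theta$ nodes with several children. Since every node has at most $B$ children, there are at most $B^\Theta$ maximal paths.
\end{proof}

\subsection{Decoding}

The complete procedure is given in Algorithm \ref{ALGO}.

\begin{algorithm}[ht]
\caption{List decoding of the code $\mathcal C$}\label{ALGO}
\KwIn{A word $Y\in(\FF^{hr\times lr})^s$.}
\KwOut{All codewords of $\mathcal C$ within distance $t$ of $Y$.}
Compute the spaces $\cM_a$ for $0\le a<y$, and bases of the distinct subspaces $\cN_a$\;
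For each of these subspaces $\cN$, and each admissible pair $(\iota,\kappa)$ with $\iota+\kappa=\dim\cN$, build the tree of Subsection \ref{ROOTS}\;
Return the words $\ev(C)$, for the outputs $C$ of these trees, that are within distance $t$ of $Y$\;
\end{algorithm}

\begin{Theorem}\label{MAIN}
Fix $q$ and $h>l$, and assume Hypotheses \ref{COMPUTE} and \ref{HYP}. The code $\mathcal C$ is explicit and $\FF_q$-linear, and its rate is at least
$$(1-b)(1-\sqrt\omega)^2-\frac1{hl}.$$
Algorithm \ref{ALGO} finds all codewords within distance $t$ of $Y$ in deterministic time polynomial in $r$ and $s$. Their number is bounded in terms of $q$, $h$ and $l$ only.
\end{Theorem}
\begin{proof}
The rate is given by \eqref{RATE}, and bases of the $\cH_j$ are found by linear algebra over $\FF$. Let $\ev(C)$ be a codeword within distance $t$ of $Y$. By Theorem \ref{INTERP}, the pair $(\iota_a,\kappa_a)$ is admissible for some $a$. By Proposition \ref{COMPLETE}, $C$ is an output of the corresponding tree.

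There are at most $l(h+l+1)$ trees. By Proposition \ref{SIZE}, each has at most $B^\Theta$ outputs and at most $rsB^\Theta$ nodes. The spaces $\cM_a$ are solution spaces of linear systems over $\FF$ of polynomial size. Lemma \ref{REDUCTION} provides a basis of each $\cN_a$ with entries of degree $O(rs)$. From this basis we read off generators of $\cN(u)$ of degree $O(rs)$. We then compute $N(u)$ by Lemma \ref{REDUCTION}, and the children of $u$ by Lemma \ref{EVASIVE}.
\end{proof}

\subsection{Explicit families}

\begin{Corollary}\label{FAMILIES}
Theorems \ref{INTRO1} and \ref{INTRO2} hold. Theorem \ref{INTRO1} also holds in the sum-rank metric with $s\le q-1$ blocks, for errors of weight at most $\rho ns$.
\end{Corollary}
\begin{proof}
Let $b\in(0,1)$ be the prescribed ratio. Choose integers $l<h$ with $l/h$ close to $b$ and $hl$ large. Let $r$ be the largest integer prime to $q$ such that $hr\le m$ and $lr\le n$. For large $n$, both $hr/m$ and $lr/n$ are close to $1$. We pad the blocks of $\mathcal C$ with zeros to reach the size $m\times n$. The decoder first discards the added rows and columns, which does not increase the rank of any error. We take $t=\lfloor\rho ns\rfloor$. The rate in Theorem \ref{MAIN} depends continuously on the parameters, so it remains to choose the function field.

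For $s\le q-1$, take $\KK=\FF(x)$, with $P_\infty$ the pole of $x$ and the $P_i$ at distinct nonzero values of $x$. Then $\delta=1$ and $g=0$. Both hypotheses hold for large $n$.

For Theorem \ref{INTRO2}, write $q=p^2$. Let $\KK=\FF(x_1,\ldots,x_e)$ be the field of the Garcia--Stichtenoth tower \cite{GS96}, defined by
$$x_{i+1}^p+x_{i+1}=\frac{x_i^p}{x_i^{p-1}+1}.$$
Its genus is at most $p^e$. The function $x=x_1$ has a single pole, which is rational and of order $\delta=p^{e-1}$. There are $s=(p-1)p^e$ rational places at which $x^p+x$ is finite and nonzero. The required bases of functions are computed in polynomial time in \cite{SAKSD01}. The assumption $\omega<1$ of Theorem \ref{INTRO2} forces $p>10$, so
$$\frac g{rs}\le\frac{p^e+p^{e-1}/2}{(p-1)p^e}\le\frac2{\sqrt q}.$$
Finally, $q^r\ge\max(rs,M)$ when $n\ge c_0\log s$ with $c_0$ large.
\end{proof}

\begin{Remark}
At the cost of a smaller rate, long codes exist for every $q$ and every $\rho<1/(1+b)$. Choose $\rho<\rho'<1/(1+b)$. Take the code of Theorem \ref{INTRO1} at radius $\rho'$, with positive rate, dimension $k'$ and list size $B'$. Use it to encode the symbols of a Reed--Solomon code over $\FF_{q^{k'}}$ of any length $s\le q^{k'}$ and of dimension $\lceil\alpha^2s/(2B')\rceil$, where $\alpha=1-\rho/\rho'$. An error of weight at most $\rho ns$ has rank at most $\rho'n$ in at least $\alpha s$ blocks. So the correct symbol is among $B'$ computable candidates in at least $\alpha s$ positions. The Guruswami--Sudan algorithm \cite{GuS99} then recovers the codeword, within a list of bounded size.
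\end{Remark}

\subsection{A randomized variant}

The factor $1-b$ in the rate comes from the proof of Proposition \ref{SIZE}, where we replaced $K(u)$ by $\EE^l$. We did so because $K(u)$ is twisted by a different automorphism of $\EE$ at each level. Random linear forms cope with these twists.

\begin{Proposition}\label{RANDOM}
Assume Hypotheses \ref{COMPUTE} and \ref{HYP}, and that $q^r\ge(rsB)^2$. In Definition \ref{CODE}, take $c=\lceil M\sigma\rceil$ and $\cH_j=\cH(c)\cap\ker\psi_j$, where the $\psi_j$ are independent uniformly random $\EE$-linear forms. Then the rate is at least $(1-\sqrt\omega)^2-1/(hl)$. With probability at least $1-lq^{-r}$, the decoding guarantees of Theorem \ref{MAIN} hold for all received words.
\end{Proposition}
\begin{proof}
The rate is computed as in \eqref{RATE}. Each node still has at most $B$ children, by the second part of Lemma \ref{CODIM}. Only Proposition \ref{SIZE} needs a new proof.

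Conjugation by a nonzero $f\in\DD$ preserves degrees, so it induces an automorphism $\theta_f$ of $\EE$. For a node $u$ at level $j$, put $K^\circ(u)=\theta_{\phi_j}^{-1}(K(u))$. In the notation of \eqref{TRANSITION}, let $(\lambda v,w-Xv)$ be an integral vector of $\cN(u')$. Then $v\lambda$ and $w\lambda=(w-Xv)\lambda+Xv\lambda$ are integral, so $\overline{v\lambda}\in K(u)$. Since $\overline{\lambda v}=\theta_\lambda(\overline{v\lambda})$, we get $K^\circ(u')\subset K^\circ(u)$. The dimensions of $K^\circ$ and $I$ have a constant sum. Hence the pair $(K^\circ,I)$ takes at most $h+1$ values along a path.

Fix $\iota$ and subspaces $K^\circ\subset\EE^l$ and $I\subset\EE^h$ such that $(\iota,\dim K^\circ+\dim I-\iota)$ is admissible. There are at most $l\,q^{2h^2r}$ such triples. Call $j$ bad if $\cH_j\cap Z_\iota(\theta_{\phi_j}(K^\circ)\oplus I)$ contains a nonzero matrix. By Lemmas \ref{CODIM} and \ref{EVASIVE}, each level is bad with probability at most $Bq^{-r}$, independently of the others. So the probability of having at least $4h^2+2$ bad levels is at most
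$$(rsBq^{-r})^{4h^2+2}\le q^{-(2h^2+1)r}.$$
With probability at least $1-lq^{-r}$, this happens for no triple. The proof of Proposition \ref{SIZE} then applies, with $4h^2+1$ in place of $BM$.
\end{proof}

\end{document}
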